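\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Av}[1]{\Big\langle #1\Big\rangle}
\newcommand{\hf}{\tfrac12}
\newcommand{\Fq}{\mathbb F_q}
\newtheorem*{theorem}{Theorem}

\begin{document}

\title{Lower bounds for moments of Dirichlet $L$-functions in thin families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rudnick and Soundararajan showed that the $2k$-th power of $|L(\frac12,\chi)|$, averaged over the non-principal characters to a prime modulus $q$, is $\gg_k(\log q)^{k^2}$. We prove unconditionally that the same bound holds on every subgroup of at least $q^{3/7}$ characters, and on the first $q^{7/16}$ powers of any character of larger order. Both families are below the square-root threshold. The result holds for all real $k\ge1$, uniformly in $k$.
\end{abstract}

\maketitle

\noindent The moments of the Riemann zeta-function on the critical line have a close analogue in the moments of $L(\frac12,\chi)$, with $\chi$ ranging over the characters to a large prime modulus $q$. The random matrix model of Keating and Snaith \cite{KS} predicts that, for every $k>0$,
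\begin{equation}\label{conj}
\sum_{\substack{\chi\ (\mathrm{mod}\ q)\\ \chi\ne\chi_0}}|L(\hf,\chi)|^{2k}\sim C_k\,q(\log q)^{k^2}
\end{equation}
with an explicit constant $C_k>0$. Rudnick and Soundararajan \cite{RS} proved a lower bound of this order for integers $k\ge1$, and noted that their proof covers rational $k\ge1$. Chandee and Li \cite{CL} treated rational $k<1$. Radziwi\l\l\ and Soundararajan \cite{RaS1} found a method for real $k>1$, and Heap and Soundararajan \cite{HS} one for real $k>0$. Using the latter, Gao \cite{G} obtained the lower bound of the order in \eqref{conj} for all $k>0$. These results concern fixed $k$ and the full group of characters.

Much less is known if we may average over only a few of the characters. Munsch and Shparlinski \cite{MS} evaluated the second moment over subgroups of small index, and proved non-vanishing results for subgroups of size at least $q^{7/8+\epsilon}$. Ermoshin \cite{E} found large central values in subgroups and cosets of small index. Darbar, Kerr, Munsch and Shparlinski \cite{DKMS} considered ratio sets of characters, which include subgroups and sets of consecutive powers of one character. Their result at the central point applies to families of size at least $q^{1/2+\epsilon}$, and it produces large values in families of size $q^{1-o(1)}$.

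The size $\sqrt q$ is a natural threshold. The usual approximations to $L(\frac12,\chi)$ and $|L(\frac12,\chi)|^2$ that are free of the root number have length about $q$. To use orthogonality we must add in the principal character, at which these approximations have size about $\sqrt q$. In this note we obtain lower bounds of the order in \eqref{conj} for families that are smaller than $\sqrt q$ by a power of $q$.

\begin{theorem}
For every $\epsilon>0$ there is a constant $c>0$ such that the following holds for all primes $q\ge q_0(\epsilon)$. Let $\psi$ be a character modulo $q$ of order $h$, and let $N\le h$ be an integer. Suppose that either
\[
\text{\rm(i)}\quad N=h\ \text{ and }\ N\ge q^{\frac{62}{145}+\epsilon},
\qquad\text{or}\qquad
\text{\rm(ii)}\quad N\ge q^{\frac{10}{23}+\epsilon}.
\]
Then for every real number $k\ge1$,
\[
\sum_{j=1}^{N-1}|L(\hf,\psi^j)|^{2k}\ge N\Big(\frac{c\log q}{k^2\log 2k}\Big)^{k^2}.
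\]
\end{theorem}

We have $\frac{62}{145}<\frac37$ and $\frac{10}{23}<\frac7{16}$. The group of characters is cyclic, so by (i) every subgroup $H$ with $|H|\ge q^{3/7}$ satisfies
\[
\sum_{\chi\in H,\ \chi\ne\chi_0}|L(\hf,\chi)|^{2k}\gg_k|H|(\log q)^{k^2}.
\]
The theorem of \cite{RS} is the case of the full group. Case (ii) supplies thin families for every large prime, however $q-1$ factors. We know of no earlier unconditional proof that all families of these sizes contain even one non-zero central value.

The constant $c$ does not depend on $k$. Taking $k$ to be a small multiple of $\sqrt{\log q/\log\log q}$, we find in each family a central value of size at least $\exp(c'\sqrt{\log q/\log\log q})$, which is the quality of Soundararajan's resonance method \cite{S2}. Up to a factor $e^{O(k^2)}$, our dependence on $k$ agrees with the lower bounds for the zeta-function in \cite{CG,S1,DP}. It falls short of the conjectured value $C_k=(k\log2k)^{-k^2}e^{O(k^2)}$.

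One would like to have the order $(\log q)^{k^2}$ for all $k>0$ and all $N\ge q^\epsilon$. We do not prove this. Even square-root cancellation in Gauss periods would take our argument only as far as $N\ge q^{1/3+\epsilon}$.

As in \cite{RS}, we apply H\"older's inequality to a twisted first moment $S_1$ and a mean value $S_2$. In a thin family the diagonal terms need not dominate, and we cannot evaluate either sum. Instead we compare both with a third sum, using only the positivity of the orthogonality relations. Positivity has been used in this way in work on extreme values \cite{A,BS,BT,DKMS}. The division of the primes into blocks comes from \cite{H,RaS2,HS}. To pass $\sqrt q$ we shorten the approximation to $L(\frac12,\chi)$ by the functional equation, and must then show that the Gauss sums cancel. Here we follow the approach of Konyagin and Shparlinski \cite[Chapter 7]{KoS} and of Bourgain, Konyagin and Shparlinski \cite{BKS} to gaps between elements of a multiplicative subgroup. That approach needs a bound for the number of fractions of small height in the subgroup. We get one from the moment itself, since too many such fractions would already make the moment large.

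We quote two results from additive combinatorics. For $G\subset\Fq$, let $E(G)$ be the number of solutions to $x_1+x_2=x_3+x_4$ in $G$. Shkredov \cite{Sh1} (see also \cite[\S3]{Sh2}) proved that if $G$ is a subgroup of $\Fq^*$ with $|G|\le q^{2/3}$, then
\begin{equation}\label{shk}
E(G)\ll\big(|G|^3q^{-1/3}+|G|^{31/13}q^{1/26}\big)\log q.
\end{equation}
If $G$ is any subset of $\Fq$ with $|G|\le q^{2/3}$, then
\begin{equation}\label{rud}
\#\{(x,y,z,x',y',z')\in G^6:\ x+yz=x'+y'z'\}\ll|G|^{9/2}.
\end{equation}
This is Rudnev's point-plane incidence theorem \cite{R}, applied as in \cite{RRS} to the $|G|^3$ points $(x,z,y')$ and the $|G|^3$ planes indexed by $(x',y,z')$.

\begin{proof}[Proof of the Theorem]
We may assume that $\epsilon<1/10$. Implied constants depend at most on $\epsilon$, and never on $k$. Put $\delta=\epsilon/5$, and put $\alpha=\frac{62}{145}$ in case (i) and $\alpha=\frac{10}{23}$ in case (ii).

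We first replace $\psi$ by $\psi^2$, and $h$ by the order of $\psi^2$. In case (i) we replace $N$ by the new $h$, and in case (ii) by $\lfloor N/8\rfloor$. This only removes terms from our sum, and it divides $N$ by at most $9$. Thus we may suppose that $\psi$ is even, that $N\gg q^{\alpha+\epsilon}$, and that $N=h$ in case (i) while $4N\le h$ in case (ii).

For a function $F$ of the character $\chi$ define the average
\[
\av F=\frac1N\sum_{|j|<N}\Big(1-\frac{|j|}N\Big)F(\psi^j).
\]
Let $\av F^*$ be the same sum without the term $j=0$, which is the only term with $\psi^j=\chi_0$. Put $\mathcal M_k=\av{|L(\hf,\chi)|^{2k}}^*$. The sum in the Theorem is at least $\frac12N\mathcal M_k$, so after adjusting $c$ it is enough to prove that
\begin{equation}\label{goal}
\mathcal M_k\ge\Big(\frac{c\log q}{k^2\log2k}\Big)^{k^2}.
\end{equation}
The right side is at most $q^{c/\log2}$, and $\mathcal M_k\ge\mathcal M_1^k$ by H\"older's inequality. Taking $c\le1/40$, we may therefore assume that
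\begin{equation}\label{second}
\mathcal M_1\le q^{1/20}.
\end{equation}

Put $w(n)=\av{\chi(n)}$. Then $w(n)=0$ if $q\mid n$, and otherwise
\[
w(n)=\Big|\frac1N\sum_{0\le j<N}\psi(n)^j\Big|^2\ge0.
\]
Let $F_1$ and $F_2$ be polynomials in the quantities $\chi(p)$ and $\overline\chi(p)$, with $p<q$ prime. We write $F_1\preceq F_2$ if $F_2-F_1$ has non-negative coefficients. Since $w\ge0$, this implies $\av{F_1}\le\av{F_2}$.

By Mertens' theorem there is a natural number $K$ such that $\sum_{z<p\le z^2}1/p\le K$ for all $z\ge1$. Let $y=q^{\delta/(200Kk^2)}$, and for $j\ge1$ set
\[
y_j=y^{2^{1-j}},\qquad r_j=4K\lceil k\rceil j^2,\qquad s_j=\lfloor kr_j\rfloor,\qquad
A_j(\chi)=1+\frac1{r_j}\sum_{y_{j+1}<p\le y_j}\frac{\chi(p)}{\sqrt p}.
\]
All but finitely many $A_j$ are equal to $1$. Since $r_j\le s_j\le8Kk^2j^2$ and $\sum_jj^22^{1-j}=12$, we have
\begin{equation}\label{length}
\prod_jy_j^{s_j}\le q^{\delta/2}.
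\end{equation}
Put $W(\chi)=\prod_jA_j(\chi)^{s_j-r_j}\,\overline{A_j(\chi)}^{\,s_j}$, and consider
\[
S_1=\av{L(\hf,\chi)W(\chi)}^*,\qquad
S_2=\av{|W(\chi)|^{\frac{2k}{2k-1}}},\qquad
S=\Av{\prod_j|A_j(\chi)|^{2s_j}}.
\]
The sum $S_1$ is real, by the symmetry $\chi\mapsto\overline\chi$, and $S\ge1$ by positivity. We will show that
\begin{equation}\label{three}
S_2\le S,\qquad S\ge\Big(\frac{c_1\log q}{k^2\log2k}\Big)^{k^2},\qquad S_1\ge\frac S2,
\end{equation}
where $c_1>0$ depends only on $\epsilon$. H\"older's inequality then gives
\[
\mathcal M_k\ge\frac{S_1^{2k}}{S_2^{2k-1}}\ge4^{-k}S,
\]
and \eqref{goal} follows.

\medskip
Consider $S_2$ first. We have
\[
|W|^{\frac{2k}{2k-1}}=\prod_j\big(|A_j|^{2s_j}\big)^{\theta_j},
\qquad\text{where}\qquad
\theta_j=\frac{2ks_j-kr_j}{2ks_j-s_j}.
\]
Here $0<\theta_j\le1$, because $r_j\le s_j\le kr_j$. For $x\ge0$ we have $x^{\theta_j}\le1+\theta_j(x-1)$. Moreover $|A_j|^{2s_j}-1$ has non-negative coefficients, so that
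\[
0\preceq1+\theta_j\big(|A_j|^{2s_j}-1\big)\preceq|A_j|^{2s_j}.
\]
Multiplying over $j$ and averaging, we obtain $S_2\le S$.

\medskip
Next we bound $S$ from below. If $m$ is a product of $\nu=\nu(m)$ distinct primes from $(y_{j+1},y_j]$, then the coefficient of $\chi(m)$ in $A_j^{s_j}$ is $s_j(s_j-1)\cdots(s_j-\nu+1)/(r_j^\nu\sqrt m)$. By positivity we may keep only the squarefree diagonal terms in $S$. This gives
\[
S\ge\prod_jZ_j,\qquad
Z_j=\sum_m\frac{k^{2\nu(m)}}m\prod_{0\le i<\nu(m)}\Big(\frac{s_j-i}{kr_j}\Big)^2,
\]
where $m$ runs over all such products, including $m=1$.

Fix $j$ and write $T=kr_j$, so that $T\ge4Kk^2j^2$ and $s_j>T-1$. If $i<\nu\le T/2$ then $(s_j-i)/T\ge1-\nu/T\ge e^{-2\nu/T}$. Hence the product over $i$ is at least $e^{-4\nu^2/T}$ when $\nu\le T/2$. Choose $m$ at random with probability proportional to $k^{2\nu(m)}/m$. The primes $p$ of the block then divide $m$ independently, each with probability $k^2/(p+k^2)$. Thus $\mathbb E\nu\le Kk^2$ and $\mathbb E\nu^2\le2K^2k^4$. By Markov's inequality, the event $\nu\le T/2$ has probability $\rho\ge1-1/(2j^2)$. Jensen's inequality, applied on this event, shows that
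\[
Z_j\prod_{y_{j+1}<p\le y_j}\Big(1+\frac{k^2}p\Big)^{-1}
\ge\rho\exp\Big(-\frac{4\,\mathbb E\nu^2}{\rho T}\Big)
\ge\exp\Big(-\frac{5Kk^2}{j^2}\Big).
\]
Therefore, for some absolute constant $c_2>0$,
\[
S\ge e^{-9Kk^2}\prod_{p\le y}\Big(1+\frac{k^2}p\Big)\ge\Big(\frac{c_2\log y}{\log2k}\Big)^{k^2}.
\]
The last step is trivial if $y\le4k^2$. Otherwise it follows from Mertens' theorem, on using $\log(1+k^2/p)\ge k^2/p-k^4/p^2$ for $4k^2<p\le y$. Recalling the choice of $y$, we have the second claim in \eqref{three}.

\medskip
It remains to treat $S_1$. We will prove that, for every $a$ coprime to $q$,
\begin{equation}\label{first}
\av{L(\hf,\chi)\chi(a)}^*\ge\sum_{n\le q^{1/4}}\frac{w(an)}{\sqrt n}-q^{-\delta}.
\end{equation}
Let us check that this suffices. The coefficients of $W$ are non-negative and their sum is $W(\chi_0)$. Since $A_j(\chi_0)\le1+\frac12(\sqrt{y_j}-1)\le\sqrt{y_j}$, we see from \eqref{length} that $W(\chi_0)\le q^{\delta/2}$. Further, each Taylor coefficient of $(1+z/r)^r$ is at most the corresponding coefficient of $e^z$. Hence the coefficient of $\chi(n)$ in $\prod_jA_j^{r_j}$ is at most $1/\sqrt n$, and \eqref{length} gives
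\[
\prod_jA_j(\chi)^{r_j}\preceq\sum_{n\le q^{1/4}}\frac{\chi(n)}{\sqrt n}.
\]
Applying \eqref{first} to each monomial of $W$, we conclude that
\[
S_1\ge\Av{W(\chi)\sum_{n\le q^{1/4}}\frac{\chi(n)}{\sqrt n}}-q^{-\delta/2}\ge S-q^{-\delta/2}\ge\frac S2.
\]

To prove \eqref{first}, put $X=q^{2\alpha}$ and $M=q/X$. Thus $M=q^{21/145}$ in case (i) and $M=q^{3/23}$ in case (ii). Write $e(x)=e^{2\pi ix}$ and $\tau(\chi)=\sum_{x\in\Fq^*}\chi(x)e(x/q)$. For even primitive $\chi$ we have the standard approximate functional equations
\begin{align}
L(\hf,\chi)&=\sum_{n\ge1}\frac{\chi(n)}{\sqrt n}U\Big(\frac nX\Big)
+\frac{\tau(\chi)}{\sqrt q}\sum_{n\ge1}\frac{\overline\chi(n)}{\sqrt n}U\Big(\frac nM\Big),\label{afe1}\\
|L(\hf,\chi)|^2&=2\sum_{m,n\ge1}\frac{\chi(m)\overline\chi(n)}{\sqrt{mn}}V\Big(\frac{mn}q\Big),\label{afe2}
\end{align}
where
\[
U(x)=\frac1{\Gamma(\frac14)}\int_{\pi x^2}^\infty\frac{e^{-u}}{u^{3/4}}\,du,\qquad
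V(x)=\frac1{\Gamma(\frac14)^2}\iint_{\substack{u,v>0\\ uv>\pi^2x^2}}\frac{e^{-u-v}}{(uv)^{3/4}}\,du\,dv.
\]
Both follow from the formula
\[
\Big(\frac q\pi\Big)^{1/4}\Gamma(\tfrac14)L(\hf,\chi)=\int_0^\infty\sum_{n\ge1}\chi(n)e^{-\pi n^2t/q}\,\frac{dt}{t^{3/4}}
\]
and the transformation law of the theta function (see \cite[\S9]{D}). For \eqref{afe1} one splits the integral at $t=q/X^2$. For \eqref{afe2} one multiplies it by its conjugate and splits the double integral along $tt'=1$. The functions $U$ and $V$ are positive and decreasing, with $U(x)=1+O(\sqrt x)$, $U(x)\ll e^{-x^2}$ and $V(x)\ll e^{-x}$.

Let $b_n=U(n/M)/\sqrt n$ for $n\le M\log q$, and $b_n=0$ otherwise. For $a\in\Fq^*$ let $\overline a$ denote its inverse, and put
\[
\eta(a)=\av{\tau(\chi)\overline\chi(a)}=\sum_{x\in\Fq^*}w(x)e\Big(\frac{ax}q\Big),\qquad
\Delta(a)=\frac1{\sqrt q}\sum_nb_n\,\eta(\overline an).
\]
We multiply \eqref{afe1} by $\chi(a)$ and average. The terms $n>M\log q$ of the second sum contribute $O(1/q)$. Adding in the principal character on the right side costs $O(\sqrt X/N)=O(q^{-\epsilon})$. Thus
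\[
\av{L(\hf,\chi)\chi(a)}^*=\sum_{n\ge1}\frac{w(an)}{\sqrt n}U\Big(\frac nX\Big)+\Delta(a)+O(q^{-\epsilon}).
\]
The terms with $n>q^{1/4}$ are non-negative and may be dropped. In the others we may replace $U(n/X)$ by $1$, with a total error $O(q^{1/4}/\sqrt X)=O(q^{-\epsilon})$. So \eqref{first} will follow for large $q$ once we show that
\begin{equation}\label{dual}
|\Delta(a)|^4\ll q^{-29\epsilon/30}.
\end{equation}

Write $D(\chi)=\sum_nb_n\chi(n)$. We will deduce \eqref{dual} from the two estimates
\begin{equation}\label{Dbound}
\sum_{|j|<2N}|D(\psi^j)|^2\ll NM^{1/6}q^{\epsilon/30}
\end{equation}
and
\begin{equation}\label{etabound}
\sum_{x\in\Fq^*}|\eta(x)|^4\ll\frac{q^{3-\epsilon}}{NM^{7/6}}.
\end{equation}

For this deduction we need a smoothing kernel $\kappa$ on $\Fq^*$. In case (i) let $\kappa$ be the uniform probability measure on the kernel of $\psi$. In case (ii) let
\[
\kappa(x)=\frac1{(q-1)N}\sum_{0\le i<N}\overline\psi(x)^i\sum_{-N<j<2N}\psi(x)^j.
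\]
Put $\widehat\kappa(\chi)=\sum_x\kappa(x)\overline\chi(x)$. In both cases $0\le\widehat\kappa\le1$, we have $\widehat\kappa(\psi^j)=1$ for $|j|<N$, and $\widehat\kappa(\chi)=0$ unless $\chi=\psi^j$ for some $|j|<2N$. Also $\sum_x|\kappa(x)|\le\sqrt3$. In case (ii) these facts follow from orthogonality and the Cauchy--Schwarz inequality, since $4N\le h$.

As $\widehat\kappa=1$ on every character in our average, $\eta(z)=\sum_x\kappa(x)\eta(zx)$ for all $z\in\Fq^*$. Therefore
\[
\Delta(a)=\frac1{\sqrt q}\sum_{x\in\Fq^*}B(x)\eta(\overline ax),
\qquad\text{where}\qquad
B(x)=\sum_nb_n\kappa(x\overline n).
\]
We have $\sum_x|B(x)|\ll\sum_nb_n\ll\sqrt M$. Parseval's identity and \eqref{Dbound} give
\[
\sum_x|B(x)|^2=\frac1{q-1}\sum_{\chi\ (\mathrm{mod}\ q)}|D(\chi)|^2\,\widehat\kappa(\chi)^2\ll\frac NqM^{1/6}q^{\epsilon/30}.
\]
By H\"older's inequality and \eqref{etabound},
\begin{align*}
|\Delta(a)|^4&\le\frac1{q^2}\Big(\sum_x|B(x)|\Big)^2\sum_x|B(x)|^2\sum_x|\eta(x)|^4\\
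&\ll\frac M{q^2}\cdot\frac{NM^{1/6}q^{\epsilon/30}}q\cdot\frac{q^{3-\epsilon}}{NM^{7/6}}=q^{-29\epsilon/30},
\end{align*}
which is \eqref{dual}.

\medskip
We now prove \eqref{Dbound}. Averaging \eqref{afe2} gives
\[
\mathcal M_1=2\sum_{(mn,q)=1}\frac{V(mn/q)}{\sqrt{mn}}\Big(w(m\overline n)-\frac1N\Big).
\]
Since $w$ and $V$ are non-negative, our assumption \eqref{second} shows that
\[
\sum_{m,n\le\sqrt q}\frac{w(m\overline n)}{\sqrt{mn}}\ll\mathcal M_1+\frac{\sqrt q\log q}N\ll q^{\frac12-\alpha}=\sqrt M.
\]
The polynomial $D(\chi)^3$ has length at most $(M\log q)^3\le\sqrt q$. Its $n$-th coefficient lies between $0$ and $d_3(n)/\sqrt n$, where $d_3$ is the ternary divisor function. Hence
\[
\av{|D|^2}^3\le\av{|D|^6}\le\sum_{m,n\le\sqrt q}\frac{d_3(m)d_3(n)}{\sqrt{mn}}w(m\overline n)\ll q^{\epsilon/10}\sqrt M.
\]
For any character $\xi$ we have, again by positivity,
\[
\sum_{|j|\le N/2}|D(\xi\psi^j)|^2\le2N\av{|D(\xi\chi)|^2}
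=2N\sum_{m,n}b_mb_n\xi(m\overline n)w(m\overline n)\le2N\av{|D|^2}.
\]
The range $|j|<2N$ is covered by $O(1)$ translates of the range $|j|\le N/2$, and \eqref{Dbound} follows.

\medskip
Finally we prove \eqref{etabound}. Put $d=q/N$, so that $d\ll q^{1-\alpha-\epsilon}=o(q^{2/3})$. We must show that
\begin{equation}\label{last}
\frac1{qd}\sum_{x\in\Fq^*}|\eta(x)|^4\ll q^{1-\epsilon}M^{-7/6}=
\begin{cases}q^{241/290-\epsilon}&\text{in case (i),}\\ q^{39/46-\epsilon}&\text{in case (ii).}\end{cases}
\end{equation}

In case (i), $w$ is the indicator function of the kernel $G$ of $\psi$, and $|G|\le d\ll q^{83/145-\epsilon}$. By the orthogonality of additive characters and \eqref{shk}, the left side of \eqref{last} is at most
\[
\frac{E(G)}d\ll\big(d^2q^{-1/3}+d^{18/13}q^{1/26}\big)\log q\ll q^{241/290-\epsilon}.
\]
Here we used $\frac{18}{13}\cdot\frac{83}{145}+\frac1{26}=\frac{241}{290}$ and $\frac{166}{145}-\frac13<\frac{241}{290}$.

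In case (ii), write $\psi(x)=e(t(x))$ with $t(x)\in\mathbb R/\mathbb Z$, and let $\|\cdot\|$ denote the distance to the nearest integer. For $u=1,2$ let $G_u$ be the set of $x\in\Fq^*$ with $\|t(x)\|\le u/N$. Each multiple of $1/h$ is taken by $t$ exactly $(q-1)/h$ times, so $|G_1|\asymp|G_2|\asymp d$. The ratio of two elements of $G_1$ lies in $G_2$. Thus a solution of $x_1+x_2=x_3+x_4$ in $G_1$, together with a pair $g,g'\in G_1$, gives a solution
\[
x_1+g\,(x_2/g)=x_3+g'\,(x_4/g')
\]
of the equation in \eqref{rud} with all six variables in $G_2$. Distinct choices give distinct solutions. Hence $|G_1|^2E(G_1)\ll|G_2|^{9/2}$, and so $E(G_1)\ll d^{5/2}$.

Now partition $\Fq^*$ into the sets $P_i$ on which $t(x)\in[i/N,(i+1)/N)$ modulo $1$, where $-N/2\le i<N/2$. Each $P_i$ lies in a dilate of $G_1$, so $E(P_i)\le E(G_1)$. On $P_i$ we have $w(x)\ll(1+N\|t(x)\|)^{-2}\ll(1+i^2)^{-1}$. Therefore
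\[
\sum_{z\in\Fq}\Big|\sum_{x\in P_i}w(x)e\Big(\frac{zx}q\Big)\Big|^4\ll\frac{qE(P_i)}{(1+i^2)^4}\ll\frac{qd^{5/2}}{(1+i^2)^4}.
\]
Summing over $i$ by Minkowski's inequality, we find that the left side of \eqref{last} is $\ll d^{3/2}\ll q^{39/46-\epsilon}$. This establishes \eqref{etabound}, hence \eqref{dual} and \eqref{first}, and completes the proof.
\end{proof}

\end{document}
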